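\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\com}{{\scriptscriptstyle\bullet}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Exponential bounds in the toral rank problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the total rational Betti number $b(X)$ of a finite complex with an almost free action of a torus of rank $r$. When the minimal model of $X$ has $h$ generators, all of odd degree, we prove that $\log b(X)\geq r^2/(6h\log(2h/r))$, whatever the degrees and the differential. When even generators are present, we bound $b(X)$ in terms of the dimension and the odd homotopy ranks of $X$, and apply the result to elliptic spaces. We also treat differential graded algebras with finite length homology. Each bound is exponential in $r$ in an explicit range. Halperin's conjecture $b(X)\geq 2^r$ is not settled here.
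\end{abstract}

\section{Introduction}

The subject of this paper is the size of the cohomology of a space with many commuting symmetries. An action of a torus $T=(S^1)^r$ on a finite complex $X$ is {\em almost free} if all its isotropy groups are finite. Write $b(X)=\dim H^\com(X;\Q)$. The {\em toral rank conjecture} of Halperin~\cite{Hal} predicts that an almost free action forces $b(X)\geq 2^r$.

The conjecture holds for several classes of spaces with a simple minimal model, among them homogeneous spaces~\cite{Hal}, two-step nilmanifolds~\cite{DS} and certain two-stage spaces~\cite{JL}. For general spaces the published estimates are linear in $r$; see Allday--Puppe~\cite{AP}, Amann~\cite{Am} and Zoller~\cite{Zo}. To our knowledge, no better order of growth has been published even for arbitrary iterated bundles of odd spheres whose number is proportional to $r$.

On the algebraic side, Walker~\cite{Wa} proved the bound $2^r$ for free resolutions of finite length modules over a regular local ring of dimension $r$ and characteristic different from $2$. Iyengar and Walker~\cite{IW} showed that it fails for complexes, and asked whether some bound $a^r$ with $a>1$ survives. VandeBogert~\cite{VB} recently established the bound $2^r$ for complexes in characteristic $2$, and with it Carlsson's conjecture on mod $2$ Betti numbers. This gives no lower bound for rational Betti numbers.

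We do not prove Halperin's conjecture, nor do we answer the question of Iyengar and Walker in general. What we obtain are exponential bounds in three situations, with no formality assumption and no bound on the number of Postnikov stages.

First, suppose that the minimal model of $X$ is an exterior algebra on $h$ generators of odd degrees. We show in Section~\ref{sec:odd} that
$$
b(X)\ \geq\ \exp\left(\frac{r^2}{6h\log(2h/r)}\right).
$$
The degrees of the generators, and hence the dimension of $X$, play no role. The bound is exponential in $r$ when $h\leq Cr$, and superpolynomial when $h\leq r^{2-\varepsilon}$.

Next we allow even generators. In Section~\ref{sec:general} we prove an inequality for all nilpotent $X$, which involves the dimension and the odd homotopy ranks. It is exponential for rationally elliptic spaces whose dimension is at most $Cr$ times the lowest odd degree of a nonzero rational homotopy group.

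Finally, let $A$ be a nonnegatively graded differential graded algebra over the local ring $R$ of affine $r$-space at the origin. Suppose that its homology has finite length and that $H_0(A)=R/J\neq0$, where $J$ has $\mu$ generators. In Section~\ref{sec:dga} we show that the total Betti number of $A$ is at least $\exp\big(r/(3\log(4\mu/r))\big)$. Thus the question of Iyengar and Walker has a positive answer for such algebras when $\mu\leq Cr$.

All three results come from one inequality, proved in Section~\ref{sec:ineq}, whose idea is as follows. We tensor the given complex with a module whose Hilbert function is close to a Chebyshev polynomial. The resulting homology is bounded above by the values of this polynomial on the interval where it oscillates. It is bounded below, through the classes which come from the unit, by the values outside this interval, and these are exponentially larger.

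Several ingredients are borrowed. The test modules come from the supernatural bundles of Eisenbud and Schreyer~\cite{ES}. The pairing of complexes with such bundles is due to them and to Eisenbud and Erman~\cite{EE}, and this theory was applied to toral rank by Zoller~\cite{Zo}. The use of Frobenius to make a Noether normalization asymptotically linear follows Ma~\cite{Ma} and Iyengar--Ma--Walker~\cite{IMW}. The lower bound rests on an inequality of Golod--Shafarevich and Fr\"oberg type~\cite{Fr}. The vanishing arguments are of the kind used by Lipman and Teissier~\cite{LT} for the Brian\c{c}on--Skoda theorem.

\medskip

\noindent{\bf Notation.} Throughout, $r\geq1$ and logarithms are natural. Cohomology of spaces has rational coefficients. We write $\Lambda V$ for the free graded commutative algebra on $V$, and refer to~\cite{FHT} for Sullivan models. By an {\em almost free $T$-complex} we mean a connected, nilpotent, finite $T$-CW complex with finite isotropy groups.

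\section{Differential modules}\label{sec:diff}

Let $R$ be a commutative algebra over a field $k$. A {\em differential $R$-module} is a $\Z/2$-graded $R$-module with an odd endomorphism of square zero. Every complex is viewed as a differential module by reducing its grading modulo $2$. The {\em rank} of a finite free differential module is the sum of the ranks of its two components.

\begin{lemma}\label{lem:size}
Let $G$ be a finite free differential $R$-module of rank $b$, and let $N$ be a bounded $\Z$-graded complex of $R$-modules. Then
$$\dim_k H(G\otimes_R N)\leq b\,\dim_k H(N).$$
In particular, $G\otimes_R N$ is acyclic if $N$ is.
\end{lemma}

\begin{proof}
The cycles and boundaries of $N$ give a finite filtration by subcomplexes. Each quotient is either one of the modules $H^i(N)$ placed in a single degree, or the cone of an isomorphism. The functor $G\otimes_R-$ is exact. It takes a quotient of the first kind to a space of dimension $b\dim_kH^i(N)$, and one of the second kind to a contractible differential module.
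\end{proof}

\begin{lemma}\label{lem:retract}
Suppose that multiplication by each of $g_1,\dots,g_r\in R$ is null-homotopic on $G$. Then the inclusion of $G$ into its tensor product with the Koszul complex $K(g_1,\dots,g_r)$ is a split monomorphism of differential modules.
\end{lemma}

\begin{proof}
The module $G\otimes K(g_1)$ is the cone of a null-homotopic map, so $G$ splits off. The remaining $g_i$ still act null-homotopically on $G\otimes K(g_1)$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:GS}
Let $Q=Q_0\supset Q_1\supset\cdots$ be a filtered vector space such that $\dim Q/Q_a$ is bounded by a polynomial in $a$. Let $u_1,\dots,u_\mu$ be commuting endomorphisms with $u_jQ_a\subset Q_{a+D_j}$, where $D_j\geq 1$. Then, for $0<z<1$,
$$
\dim\Big(Q\Big/\sum_j u_jQ\Big)\ \geq\ \prod_{j=1}^{\mu}(1-z^{D_j})\ \sum_{a\geq0}\dim(Q_a/Q_{a+1})\,z^a .
$$
\end{lemma}

\begin{proof}
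Denote the last series by $H_Q(z)$. Then
$$H_Q(z)=(1-z)\sum_{a\geq1}\dim(Q/Q_a)\,z^{a-1}.$$
Put $Q_a=Q$ for $a<0$. Since $u_1$ induces a map $Q/Q_{a-D_1}\to Q/Q_a$, we have
$$\dim Q/(u_1Q+Q_a)\geq \dim Q/Q_a-\dim Q/Q_{a-D_1}.$$
Hence $H_{Q/u_1Q}(z)\geq(1-z^{D_1})H_Q(z)$ for the image filtration on $Q/u_1Q$. Repeat this with $u_2,\dots,u_\mu$, and note that $\dim Q'\geq H_{Q'}(z)$ for every filtered space $Q'$.
\end{proof}

\section{The basic inequality}\label{sec:ineq}

Let $P=k[[f_1,\dots,f_r]]$ be a power series ring with maximal ideal $\n$, and put $n=r-1$. Denote by $C(m)$ the two-term \v{C}ech complex of $\mathcal O(m)$ for the standard cover of $\PP^1$. Its total cohomology has dimension $|m+1|$, and lies in degree $0$ if $m\geq0$.

Fix a sequence $\rho=(\rho_1,\dots,\rho_n)$ of nonnegative integers. For $a\in\Z$, set
$$
\Gamma_a=C(\rho_1+a)\otimes_k\cdots\otimes_k C(\rho_n+a).
$$
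This complex lies in degrees $0,\dots,n$. It computes the cohomology of the line bundle $\mathcal O(\rho_1+a,\dots,\rho_n+a)$ on $(\PP^1)^n$, and
\begin{equation}\label{eq:hilb}
\dim H(\Gamma_a)=\prod_{i=1}^n|\rho_i+a+1|.
\end{equation}
Let $[\alpha_i:\beta_i]$ be coordinates on the $i$th factor, and let $\sigma_1,\dots,\sigma_r$ be the coefficients of $\prod_i(\alpha_iZ+\beta_i)$ as a polynomial in $Z$. They are sections of $\mathcal O(1,\dots,1)$ without common zero. Letting $f_i$ act by $\sigma_i$ makes
$$
\Gamma_{\geq a}=\prod_{a'\geq a}\Gamma_{a'}
$$
into a bounded complex of $P$-modules.

\begin{lemma}\label{lem:koszul}
For $q\geq1$ and $w\in\Z$, the complex
$$
K_w=\bigoplus_{j=0}^r\Lambda^j(k^r)\otimes_k\Gamma_{w-jq},
$$
whose differential is the sum of the \v{C}ech differential and the Koszul differential of $\sigma_1^q,\dots,\sigma_r^q$, is acyclic.
\end{lemma}

\begin{proof}
The Koszul complex of line bundles defined by the $\sigma_i^q$ is exact, since these sections have no common zero. In each \v{C}ech degree, $K_w$ is a sum of complexes of its sections over affine open sets, and these are exact.
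\end{proof}

The next definition lists what we shall verify in each application.

\begin{definition}\label{def:real}
Let $b,d_1,\dots,d_\mu$ be positive integers, and let $L>0$. We say that $(b;d_1,\dots,d_\mu;L)$ is {\em realized in dimension $r$} if there are a field $k$, a nonzero commutative $P$-algebra $R$ which is finite and free over $P$, and an integer $c\geq0$, with the following property. For arbitrarily large integers $q$ such that $Lq\in\Z$, there exist a free differential $R$-module $G$ of rank $b$ and elements $u_1,\dots,u_\mu\in R$ satisfying:
\begin{enumerate}
\item[(a)] the projection $R\to R/(u_1,\dots,u_\mu)$ factors through $G$ by maps of differential modules;
\item[(b)] $u_j\in\n^{d_jq-c}R$ for all $j$;
\item[(c)] for every $\rho$, the map $H(G\otimes_P\Gamma_{\geq0})\to H(G\otimes_P\Gamma_{\geq-Lq})$ is zero.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:basic}
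If $(b;d_1,\dots,d_\mu;L)$ is realized in dimension $r$, then for all $s,\theta>0$,
$$
2sL\,b\ \geq\ \exp\big(2(r-1)\theta-sL\sinh^2\theta\big)\prod_{j=1}^\mu\big(1-e^{-sd_j}\big).
$$
\end{proposition}

\begin{proof}
Let $\nu$ be the rank of $R$ over $P$. Fix $\rho$ and a large $q$ as in the definition. We estimate $\dim H(G\otimes_P\Gamma_{\geq0})$ from both sides.

Put $W=\Gamma_{\geq-Lq}/\Gamma_{\geq0}$. By (c), the connecting map from $H(G\otimes_PW)$ to $H(G\otimes_P\Gamma_{\geq0})$ is surjective. Applying Lemma~\ref{lem:size} to $R\otimes_PW$ and using \eqref{eq:hilb}, we obtain
\begin{equation}\label{eq:upper}
\dim H(G\otimes_P\Gamma_{\geq0})\ \leq\ b\,\nu\sum_{-Lq\leq a<0}\ \prod_{i=1}^n|\rho_i+a+1|.
\end{equation}

Since $\rho_i\geq0$, the inclusion of $M=\prod_{a\geq0}H^0(\Gamma_a)$ into $\Gamma_{\geq0}$ is a quasi-isomorphism. By Lemma~\ref{lem:size}, it remains one after tensoring with $G$. Put $Q=R\otimes_PM$. By (a), the surjection $Q\to Q/\sum u_jQ$ factors through $H(G\otimes_PM)$. Filter $Q$ by the degree $a$ on $M$. By (b), multiplication by $u_j$ raises this filtration by at least $d_jq-c$. Lemma~\ref{lem:GS} with $z=e^{-s/q}$ therefore gives
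\begin{equation}\label{eq:lower}
\dim H(G\otimes_P\Gamma_{\geq0})\ \geq\ \nu\prod_{j=1}^\mu\big(1-z^{d_jq-c}\big)\sum_{a\geq0}z^a\prod_{i=1}^n(\rho_i+a+1).
\end{equation}

It remains to choose $\rho$. Let $T_n$ be the Chebyshev polynomial of degree $n$, so that $T_n(\cos\varphi)=\cos n\varphi$. Then $T_n(1+2x/L)$ is a positive multiple of $\prod_i(x+\xi_i)$, with $0<\xi_i<L$. Take $\rho_i=\lfloor q\xi_i\rfloor$. Compare \eqref{eq:upper} with \eqref{eq:lower}, divide by $\nu q^r$, and let $q\to\infty$. The sums are Riemann sums, and in the limit
$$
b\int_{-L}^0\big|T_n(1+2x/L)\big|\,dx\ \geq\ \prod_{j=1}^\mu\big(1-e^{-sd_j}\big)\int_0^\infty T_n(1+2x/L)\,e^{-sx}\,dx .
$$
The integral on the left is at most $L$. On the right the integrand is positive, and for $x\geq L\sinh^2\theta$ we have
$$T_n(1+2x/L)\geq T_n(\cosh2\theta)=\cosh 2n\theta\geq\tfrac12e^{2n\theta}.$$
So the integral on the right is at least $\frac1{2s}\exp(2n\theta-sL\sinh^2\theta)$.
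\end{proof}

Our applications are stable under external products, which allows us to remove the factor $2sL$.

\begin{corollary}\label{cor:basic}
Write $\mathbf d=(d_1,\dots,d_\mu)$, and let $\mathbf d^{(K)}$ be this sequence repeated $K$ times. Suppose that $(b^K;\mathbf d^{(K)};KL)$ is realized in dimension $Kr$ for every $K\geq1$. Then, for all $s,\theta>0$,
\begin{equation}\label{eq:basic}
\log b\ \geq\ 2r\theta-sL\sinh^2\theta+\sum_{j=1}^\mu\log\big(1-e^{-sd_j}\big).
\end{equation}
\end{corollary}

\begin{proof}
Take logarithms in Proposition~\ref{prop:basic}, divide by $K$, and let $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:num}
Let $\mu,\lambda\geq r$ be real numbers. There exist $s,\theta>0$ such that
$$
2r\theta-s\lambda\sinh^2\theta+\mu\log(1-e^{-s})\ \geq\ \frac{r^2}{3\lambda\log(4\mu\lambda/r^2)} .
$$
\end{lemma}

\begin{proof}
Put $\kappa=\mu\lambda/r^2\geq1$, $s=2\log(4\kappa)$ and $\theta=r/(s\lambda)$. Then $s>2.77$ and $\theta<0.362$, so $\sinh^2\theta\leq1.05\,\theta^2$. Thus the first two terms add up to at least $0.95\,r^2/(s\lambda)$. Moreover $e^{-s}=1/(16\kappa^2)\leq1/16$, whence
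$$
-\mu\log(1-e^{-s})\leq\frac{16}{15}\,\mu e^{-s}=\frac{s}{15\kappa}\cdot\frac{r^2}{s\lambda}.
$$
Since $s/\kappa\leq2\log4<2.78$ for $\kappa\geq1$, this is at most $0.19\,r^2/(s\lambda)$. The whole expression is therefore at least $\frac23\,r^2/(s\lambda)$, as claimed.
\end{proof}

\section{The case of an oddly generated model}\label{sec:odd}

Let $X$ be an almost free $T$-complex, where $T$ has rank $r$. Put $S=H^\com(BT)=\Q[t_1,\dots,t_r]$, with $|t_i|=2$. The Borel fibration $X\to X_{hT}\to BT$ has a relative Sullivan model
$$A=(S\otimes\Lambda V,d),$$
whose reduction modulo $(t_1,\dots,t_r)$ is the minimal model of $X$. The cohomology $H(A)\cong H^\com(X/T)$ is finite dimensional~\cite{AP,FHT}.

For $v\in V$, let $f(v)\in S$ be the component of $dv$ which contains no factor from $V$. It has no constant term, and it vanishes if $v$ has even degree. Let $J\subset S$ be the ideal generated by all the $f(v)$.

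\begin{lemma}\label{lem:borel}
\begin{enumerate}
\item[(i)] Sending $V$ to zero defines a chain map $A\to S/J$. For some $m_0$, each $t_i^{m_0}$ lies in $J$ and acts null-homotopically on $A$.
\item[(ii)] As a differential graded $S$-module, $A$ is homotopy equivalent to one of the form $F=(S\otimes H^\com(X),d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from the definition of $J$. Since $H(A)$ is finite dimensional, $t_i^{m_0}=da_i$ for some $m_0$ and $a_i\in A$. Projecting to $S/J$ shows that $t_i^{m_0}\in J$, and multiplication by $a_i$ is a null-homotopy.

The module in (ii) is the minimal Hirsch--Brown model~\cite{AP}. To construct it, contract $\Lambda V$ onto its cohomology and apply the homological perturbation lemma to the terms of $d$ which involve the $t_i$. These terms, like the contracting homotopy, lower the degree in $\Lambda V$. Hence the perturbation series is finite on each element.
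\end{proof}

The generators of $J$ may have very different degrees. We shall ignore the grading, and measure orders of vanishing by $J$ itself.

\begin{lemma}\label{lem:noether}
Let $k$ be an infinite field and $R=k[[t_1,\dots,t_r]]$, with maximal ideal $\m$. Let $I=(f_1,\dots,f_\mu)$ be an $\m$-primary ideal. After an invertible $k$-linear change of the $f_j$, the ring $R$ is finite and free over $P=k[[f_1,\dots,f_r]]$, and there is an integer $c$ such that $I^q\subset\n^{q-c}R$ for all $q\geq c$.
\end{lemma}

\begin{proof}
The graded ring $\bigoplus_aI^a/\m I^a$ has dimension $r$. By Noether normalization, it is finite over a subring generated by $r$ independent linear combinations of the $f_j$, which we call $f_1,\dots,f_r$. Nakayama's lemma gives $I^{c+1}=(f_1,\dots,f_r)I^c$ for some $c$, and the stated inclusion follows. In particular $f_1,\dots,f_r$ is a system of parameters. Since $R$ is Cohen--Macaulay, it is free over $P$.
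\end{proof}

\begin{theorem}\label{th:odd}
Let $X$ be an almost free $T$-complex, where $T$ has rank $r$. Suppose that the minimal model of $X$ has $h$ generators, all of odd degree. Then $h\geq r$ and
$$
b(X)\ \geq\ \exp\left(\frac{r^2}{6h\log(2h/r)}\right).
$$
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_h$ be a basis of $V$. Since $dx_i$ has even degree,
$$dx_i=f_i+\omega_i,\qquad f_i\in S,\quad\omega_i\in S\otimes\Lambda^{\geq2}V .$$
By Lemma~\ref{lem:borel}, the ideal $J=(f_1,\dots,f_h)$ has height $r$, so $h\geq r$. We shall show that $(b(X);1,\dots,1;h)$, with $h$ entries equal to $1$, is realized in dimension $r$.

\smallskip
{\em Passage to positive characteristic.} The algebra $A$, the module $F$, the homotopy equivalence between them and the relations $t_i^{m_0}\in J$ involve finitely many rational numbers. Reduce them modulo an odd prime $p$ dividing no denominator, and extend scalars to $R=k[[t_1,\dots,t_r]]$, where $k=\overline{\mathbb F}_p$. From now on we retain only the $\Z/2$-grading. After a $k$-linear change of the $x_i$, the elements $f_1,\dots,f_h$ satisfy the conclusions of Lemma~\ref{lem:noether}. This fixes $P$ and $c$.

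Let $q>2c$ be a power of $p$. Let $A_q$ and $G$ be the base changes of $A$ and $F$ along the ring homomorphism $R\to R$, $g\mapsto g^q$. They are homotopy equivalent, and $G$ is free of rank $b(X)$. Furthermore $A_q=R\otimes\Lambda(x_1,\dots,x_h)$, with the derivation
$$dx_i=f_i^q+\omega_i^{(q)},$$
where $\omega_i^{(q)}$ is obtained by raising the coefficients of $\omega_i$ to the power $q$. Put $u_i=f_i^q$. The unit and the projection $A_q\to R/(u_1,\dots,u_h)$ give condition (a) of Definition~\ref{def:real}. Lemma~\ref{lem:noether} gives condition (b).

\smallskip
{\em Condition {\rm (c)}.} It suffices to check it for $A_q$. Assign weights
$$\wt(x_i)=q\quad(i\leq r),\qquad \wt(x_i)=q-c\quad(i>r),$$
and extend them additively to the monomials $x_E$, where $E\subset\{1,\dots,h\}$. In both cases $f_i^q\in\n^{\wt(x_i)}R$. For $w\geq0$, put
$$
\F^w=\bigoplus_E x_E\cdot\big(R\otimes_P\Gamma_{\geq w-\wt(x_E)}\big).
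$$
Then
\begin{equation}\label{eq:sandwich}
A_q\otimes_P\Gamma_{\geq0}\ \subset\ \F^0\ \subset\ A_q\otimes_P\Gamma_{\geq-hq}.
\end{equation}
The \v{C}ech differential preserves $\F^w$, and so does each operator $f_i^q\,\partial/\partial x_i$. The operator $\omega_i^{(q)}\partial/\partial x_i$ replaces one generator by at least two. It raises the weight of a monomial by at least $2(q-c)-q>0$, and therefore maps $\F^w$ into $\F^{w+1}$. Thus the $\F^w$ are differential submodules, and the $\omega_i^{(q)}$ do not contribute to the differential of
$$
\F^w/\F^{w+1}=\bigoplus_Ex_E\cdot\big((R/\n R)\otimes_k\Gamma_{w-\wt(x_E)}\big).
$$
Filter this quotient by the number of factors $x_i$ with $i>r$. The operators $f_i^q\,\partial/\partial x_i$ with $i>r$ lower that number. For $i\leq r$, the element $f_i^q$ belongs to $P$ and acts by $\sigma_i^q$. The associated graded module is thus
$$\bigoplus_{E\subset\{r+1,\dots,h\}}(R/\n R)\otimes_kK_{w-\wt(x_E)},$$
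which is acyclic by Lemma~\ref{lem:koszul}. Hence every $\F^w/\F^{w+1}$ is acyclic. Since $\F^0=\varprojlim\F^0/\F^w$, successive approximation shows that $\F^0$ is acyclic. Now \eqref{eq:sandwich} gives (c) with $L=h$.

\smallskip
{\em Conclusion.} The same argument applies to the action of $T^K$ on $X^K$ for every $K$. Corollary~\ref{cor:basic} yields
\begin{equation}\label{eq:odd}
\log b(X)\geq2r\theta-sh\sinh^2\theta+h\log(1-e^{-s})
\end{equation}
for all $s,\theta>0$. The theorem follows from Lemma~\ref{lem:num} with $\mu=\lambda=h$.
\end{proof}

\begin{corollary}\label{cor:towers}
Let $C\geq1$, and let $X$ be an iterated smooth bundle of at most $Cr$ spheres, of arbitrary odd dimensions at least $3$. If a torus of rank $r$ acts smoothly and almost freely on $X$, then
$$b(X)\geq a^r,\qquad a=\exp\left(\frac1{6C\log 2C}\right)>1 .$$
\end{corollary}

\begin{proof}
A closed smooth $T$-manifold is a finite $T$-CW complex. The minimal model of $X$ has one odd generator for each sphere, and $h\log(2h/r)$ increases with $h$ for $h\geq r$.
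\end{proof}

\begin{example}
For $C=2$ we obtain $b(X)\geq1.06^{\,r}$. The action need not respect any of the bundle projections.
\end{example}

\begin{remark}\label{rem:base}
The inequality \eqref{eq:odd} is stronger than Theorem~\ref{th:odd} when $h/r$ is close to $1$. For $h=r$, taking $\sinh^2\theta=1/s$ and letting $s\to0$ gives the base $4/e$. By continuity, for each $\varepsilon>0$ there is $\delta>0$ such that $h\leq(1+\delta)r$ implies $b(X)^{1/r}\geq 4/e-\varepsilon$. This still falls short of the conjectured base $2$.
\end{remark}

\section{The case of a general model}\label{sec:general}

We keep the notation $A$, $F$, $J$ of Lemma~\ref{lem:borel}, but make no assumption on $V$. In place of the word length, we now use the cohomological degree.

\begin{theorem}\label{th:general}
Let $X$ be an almost free $T$-complex, where $T$ has rank $r$. Let $N$ be the largest integer with $H^N(X)\neq0$, and put $v_i=\dim V^{2i-1}$. Then, for all $s,\theta>0$,
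$$
\log b(X)\ \geq\ 2r\theta-\frac{s(N+r)}2\sinh^2\theta+\sum_{2i-1\leq N}v_i\log\big(1-e^{-si}\big).
$$
\end{theorem}

For simply connected $X$, the number $v_i$ is the rank of $\pi_{2i-1}(X)$.

\begin{proof}
The Gysin sequences of $r$ successive circle bundles show that $H(A)$ vanishes above degree $N-r$. By Lemma~\ref{lem:borel}, $J$ then contains every homogeneous element of $S$ of cohomological degree at least $N$. It follows that an element $f(v)$ with $|v|>N$ lies in $(t_1,\dots,t_r)J$. So $J$ is generated by the $f(v)$ with $|v|$ odd and at most $N$. This gives homogeneous generators $g_1,\dots,g_\mu$, of which $v_i$ have polynomial degree $i$ for each $i$ with $2i-1\leq N$. (A generator which happens to be zero keeps its assigned degree.) Write $d_j$ for the polynomial degree of $g_j$, and put $L=(N+r)/2$. We claim that $(b(X);d_1,\dots,d_\mu;L)$ is realized in dimension $r$.

Take $k=\Q$, $R=P$ and $c=0$. For an even integer $q$, let $F_q$ be the differential module over $P_0=\Q[f_1,\dots,f_r]$ obtained from $F$ by the substitution $t_i=f_i^q$. Put $G=P\otimes_{P_0}F_q$ and $u_j=g_j(f_1^q,\dots,f_r^q)$. Condition (a) follows from Lemma~\ref{lem:borel}, and (b) is clear.

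To prove (c), consider
$$U=F_q\otimes_{P_0}\bigoplus_{a\in\Z}\Gamma_a=\bigoplus_{a\in\Z}H^\com(X)\otimes_\Q\Gamma_a .$$
The elements $f_i^{m_0q}$ act null-homotopically on $F_q$. By Lemma~\ref{lem:retract}, $U$ is a retract of $F_q\otimes_{P_0}\bigoplus_wK_w$, where the $K_w$ are formed with the exponent $m_0q$. Lemmas~\ref{lem:size} and~\ref{lem:koszul} show that $U$ is acyclic.

Give $H^i(X)\otimes\Gamma_a^j$, where $j$ is the \v{C}ech degree, the rational degree $i+j+2a/q$. The differential of $U$ is homogeneous of degree $1$. A cycle in $G\otimes_P\Gamma_{\geq0}$ is a possibly infinite sum of homogeneous cycles $z_\delta\in U$, of degrees $\delta\geq0$. Choose $y_\delta\in U$ of degree $\delta-1$ with $dy_\delta=z_\delta$. Since $i\leq N$ and $j\leq r-1$, every component of $y_\delta$ satisfies
$$2a/q=\delta-1-i-j\ \geq\ \delta-N-r .$$
Hence $\sum y_\delta$ converges in $G\otimes_P\Gamma_{\geq-Lq}$, and its differential is the given cycle. This proves (c), and the claim.

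For the action of $T^K$ on $X^K$, the corresponding ideal is generated by $K$ copies of $g_1,\dots,g_\mu$, and $L$ is replaced by $KL$. The preceding argument applies to these generators, so Corollary~\ref{cor:basic} gives the theorem.
\end{proof}

A simply connected finite complex is {\em rationally elliptic} if $V$ is finite dimensional.

\begin{corollary}\label{cor:elliptic}
In Theorem~\ref{th:general}, assume that $X$ is simply connected and rationally elliptic. Let $2m-1$ be the lowest odd degree in which $\pi_\com(X)\otimes\Q$ is nonzero, and put $\lambda=\max\{r,N/m\}$. Then
$$
b(X)\ \geq\ \exp\left(\frac{r^2}{6\lambda\log(4\lambda/r)}\right).
$$
In particular, if $N\leq Crm$ with $C\geq1$, then $b(X)\geq\exp\big(r/(6C\log4C)\big)$.
\end{corollary}

\begin{proof}
The Friedlander--Halperin inequality~\cite[Section~32]{FHT} states that $\sum_i(2i-1)v_i\leq2N-1$. Consequently
$$\sum_iv_i\leq\frac{2N}{2m-1}\leq\frac{2N}{m}\leq4\lambda .$$
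Also $r\leq N$, because $H^0(A)\neq0$ and $H(A)$ vanishes above degree $N-r$. So $(N+r)/2m\leq\lambda$. Apply Theorem~\ref{th:general} with $s/m$ in place of $s$. Since $v_i=0$ for $i<m$, we find
$$\log b(X)\geq2r\theta-s\lambda\sinh^2\theta+4\lambda\log(1-e^{-s}).$$
Now use Lemma~\ref{lem:num} with $\mu=4\lambda$.
\end{proof}

\section{The case of a differential graded algebra}\label{sec:dga}

In this section $k$ is any field, and $R_0$ is the localization of $k[t_1,\dots,t_r]$ at the origin.

\begin{theorem}\label{th:dga}
Let $F=(0\to F_l\to\cdots\to F_0\to0)$ be a complex of finite free $R_0$-modules with $F_0=R_0$. Suppose that $H_0(F)=R_0/J$ is nonzero and of finite length, and that every element of $J$ acts null-homotopically on $F$. If $J$ is generated by $\mu$ elements, then
$$
\sum_i\rank F_i\ \geq\ \exp\left(\frac{r}{3\log(4\mu/r)}\right).
$$
\end{theorem}

\begin{proof}
Let $b$ be the total rank and $J=(f_1,\dots,f_\mu)$. Note that $\mu\geq r$. We show that $(b;1,\dots,1;r)$, with $\mu$ entries equal to $1$, is realized in dimension $r$.

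The differential of $F$, the null-homotopies of the $f_j$, the inclusion $dF_1\subset J$ and relations $t_i^{m_0}\in J$ are given by finitely many identities. They hold over $B[t_1,\dots,t_r][1/g]$, where $B\subset k$ is a finitely generated ring and $g$ is a polynomial with $g(0)$ invertible in $B$. Reduce modulo a maximal ideal of $B$. The residue field is finite, of characteristic $p$ say, and we extend scalars to $R=\overline{\mathbb F}_p[[t_1,\dots,t_r]]$. The $f_j$ still vanish at the origin and generate an $\m$-primary ideal. We may assume that they satisfy the conclusions of Lemma~\ref{lem:noether}.

For a power $q$ of $p$, let $G$ be the base change of $F$ along the $q$th power map of $R$, and put $u_j=f_j^q$. Condition (a) holds because $G_0=R$ and $dG_1\subset(u_1,\dots,u_\mu)$. Condition (b) is given by Lemma~\ref{lem:noether}.

For (c), let $K_\com$ be the Koszul complex of $f_1^q,\dots,f_r^q$ over $P$. These elements act null-homotopically on $G$. By Lemma~\ref{lem:retract}, the map
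$$H(G\otimes_P\Gamma_{\geq-rq})\longrightarrow H(G\otimes_PK_\com\otimes_P\Gamma_{\geq-rq})$$
is injective. On the other hand, the inclusion of $\Gamma_{\geq0}$ into $K_\com\otimes_P\Gamma_{\geq-rq}$ factors through the subcomplex
$$\bigoplus_{j=0}^r\Lambda^j\big(\overline{\mathbb F}_p^{\,r}\big)\otimes\Gamma_{\geq-jq}=\prod_{w\geq0}K_w ,$$
where the $K_w$ are the complexes of Lemma~\ref{lem:koszul}. This is a bounded acyclic complex of $P$-modules. By Lemma~\ref{lem:size}, it stays acyclic after tensoring with $G$. Thus (c) holds with $L=r$.

The external tensor powers of $F$ satisfy the same hypotheses, the $K$th power having parameters $b^K$, $K\mu$ and $Kr$. We conclude by Corollary~\ref{cor:basic} and Lemma~\ref{lem:num} with $\lambda=r$.
\end{proof}

\begin{corollary}\label{cor:dga}
Let $A$ be a differential graded $R_0$-algebra in nonnegative homological degrees, with nonzero homology of finite length. Suppose that $R_0\to H_0(A)$ is surjective, with kernel generated by $\mu$ elements. Then
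$$
\dim_kH\big(A\otimes^{\mathbf L}_{R_0}k\big)\ \geq\ \exp\left(\frac{r}{3\log(4\mu/r)}\right).
$$
\end{corollary}

\begin{proof}
Since $R_0$ is regular, the minimal free resolution $F$ of the complex $A$ is finite. Its total rank is the dimension on the left, and $F_0=R_0$. If $f\in R_0$ maps to zero in $H_0(A)$, then $f\cdot1=da$ for some $a\in A_1$, and multiplication by $a$ is a null-homotopy of $f$ on $A$. Hence $f$ acts by zero on $F$ in the derived category. As $F$ is bounded and free, $f$ acts null-homotopically on $F$, and Theorem~\ref{th:dga} applies.
\end{proof}

\begin{remark}
The bound is exponential for $\mu\leq Cr$, and has the form $\exp(c\,r/\log r)$ when $\mu$ is bounded by a polynomial in $r$. The classical argument of Buchsbaum and Eisenbud~\cite{BE} gives $2^r$, but it requires an associative multiplication on the minimal resolution itself. Corollary~\ref{cor:dga} depends only on the quasi-isomorphism type of $A$, and places no restriction on the number of its nonzero homology modules or on their lengths.
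\end{remark}

\end{document}
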